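# Exact sampling of permutations with a prescribed LIS length in $O(n^{3/2})$ time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sample an exactly uniform permutation of length $n$ whose longest increasing subsequence (LIS) has length $k$, in expected time $O(n^{3/2})$ for every $k$. The best previous bound, due to Clifford and Clifford, is $\tilde O(n^2k^4)$, which is $\tilde O(n^6)$ in the worst case. We sample the Robinson–Schensted tableaux of the permutation in time $O(n\log^2 n)$. For every $k\ge 6\sqrt n$ we sample the permutation itself in time $O(n\log\log n)$, a bound previously known only for $k=\Theta(n)$.

## 1. Results

Let $\Omega_{n,k}$ and $\Omega_{n,\le k}$ be the sets of permutations of $[n]$ with LIS length exactly $k$ and at most $k$. As in [CC], we use a word RAM with $\Theta(\log n)$-bit words and unit-time random words. All samplers are exact, and all running times are expectations.

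**Previous work.** Clifford and Clifford [CC] gave the first polynomial-time exact sampler for $\Omega_{n,k}$. It samples the Robinson–Schensted (RS) shape by evaluating determinants and takes time $\tilde O(n^2k^4)$. They also obtained time $O(n\log\log n)$ for $\Omega_{n,k}$ when $k\ge\eta n$ with $\eta>0$ fixed, and for $\Omega_{n,\le k}$ when $k\ge4\sqrt n$. To my knowledge these are the best general bounds to date.

**Theorem 1.** *For all $1\le k\le n$, a uniform element of $\Omega_{n,k}$ can be sampled in time $O(n^{3/2})$. More precisely, with absolute implied constants:*

- *(a) its pair of RS tableaux can be sampled in time $O(n\log^2n)$;*
- *(b) the permutation can be sampled in time $O\big(n\log^2 n+nk\log(2+n/k^2)\big)$;*
- *(c) if $k\ge6\sqrt n$, the permutation can be sampled in time $O(n\log\log n)$.*

*Parts (a) and (b) and the bound $O(n^{3/2})$ also hold for $\Omega_{n,\le k}$.*

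The bound in (b) is $O(n^{3/2})$ when $k\le6\sqrt n$. For larger $k$ use (c), or [CC] in the case of $\Omega_{n,\le k}$. It therefore suffices to prove (a)–(c).

| | [CC] | This paper |
|---|---|---|
| $\Omega_{n,k}$, worst case over $k$ | $\tilde O(n^6)$ | $O(n^{3/2})$ |
| $\Omega_{n,k}$, as a function of $k$ | $\tilde O(n^2k^4)$ | $\tilde O(nk)$ |
| RS shape and tableaux | $\tilde O(n^2k^4)$ | $O(n\log^2n)$ |
| Range with time $O(n\log\log n)$ | $k=\Theta(n)$ | $k\ge6\sqrt n$ |
| $\Omega_{n,\le k}$, worst case over $k$ | $\tilde O(n^4)$ | $O(n^{3/2})$ |

Parts (a) and (c) are optimal up to logarithmic factors, because the output has size $n$. I do not claim that (b) is optimal. Its second term is the cost of one inverse RS computation. Older methods remain faster in special cases, such as Dyck-path bijections for $k=2$ and plain rejection for $k$ very close to $2\sqrt n$.

**Methods and credit.** Sections 2–4 prove (a) and (b). They start from the down-up chain for Plancherel measure studied by Fulman [F]. Li [L] recently used couplings of restricted down-up chains to prove that $|\Omega_{n,k}|$ is log-concave in $k$. We instead couple two diagrams whose sizes differ by one. A telescoping identity then gives an exact sample after $O(n\log n)$ expected moves. This is in the spirit of coupling from the past [PW], but no coalescence test is needed.

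Section 5 proves (c) by a separate argument. It uses Hammersley's process with sources [CG], Pitman's transform [P], and the principle that RS insertion realises conditioned processes [O].

## 2. An exact sampler for conditioned Plancherel measure

We identify a partition with its diagram, in English notation. Let $f^\rho$ be the number of standard tableaux of shape $\rho$. Put $F(\rho)=f^\rho/|\rho|!$, the reciprocal of the product of the hook lengths. For a cell $b$, define
$$u_b(\rho)=\frac{F(\rho+b)}{F(\rho)},\qquad d_b(\rho)=\frac{F(\rho-b)}{F(\rho)},$$
with value $0$ if $b$ is not addable or not removable, respectively. The branching rules say that
$$\sum_b u_b(\rho)=1,\qquad \sum_b d_b(\rho)=|\rho|.$$

The content of the cell $(i,j)$ is $\operatorname{ct}(i,j)=j-i$. For cells with distinct contents, put
$$\gamma(b,c)=1-(\operatorname{ct}b-\operatorname{ct}c)^{-2}\in[0,1).$$
The following is a standard consequence of the hook formula.

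**Lemma 2.** *Let $\mu$ and $\nu=\mu+c$ be diagrams. If $b$ is addable to $\nu$, then $u_b(\mu)=\gamma(b,c)u_b(\nu)$. If $b$ is removable from $\mu$, then $d_b(\nu)=\gamma(b,c)d_b(\mu)$.*

*Proof.* If $b$ and $c$ share an edge, both sides vanish. Otherwise they are distinct addable cells of $\rho$, where $\rho=\mu$ in the first case and $\rho=\mu-b$ in the second. Both claims then read
$$F(\rho+b)F(\rho+c)=\gamma(b,c)F(\rho)F(\rho+b+c).$$
Exactly one cell of $\rho+b+c$ has both $b$ and $c$ in its hook. Its hook lengths in $\rho,\ \rho+b,\ \rho+c,\ \rho+b+c$ are $h-1,h,h,h+1$, where $h=|\operatorname{ct}b-\operatorname{ct}c|$. All other hook lengths cancel. ∎

Apart from $c$, every cell addable to $\mu$ is addable to $\nu$, and every cell removable from $\nu$ is removable from $\mu$.

### 2.1 Moves on one diagram

Fix diagrams $\alpha\subseteq\Lambda$ with $m_0:=|\alpha|<n\le|\Lambda|$. Call $\rho$ *admissible* if $\alpha\subseteq\rho\subseteq\Lambda$ and $|\rho|\le n$. Our target is the law $\pi(\rho)\propto F(\rho)^2$ on admissible diagrams of size $n$.

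For admissible $\rho$ with $|\rho|<n$, put
$$N(\rho)=\sum_{b\in\Lambda}u_b(\rho)>0.$$
Define two random moves.

- **$U$:** add a cell $b\in\Lambda$, chosen with probability $u_b(\rho)/N(\rho)$.
- **$K$:** choose $b$ with probability $d_b(\rho)/|\rho|$. If $b\in\alpha$, do nothing. Otherwise remove $b$ and apply $U$.

We write laws as formal linear combinations of states, so moves are linear operators. Omitting terms with coefficient zero, define
$$T\rho=\frac{|\rho|}{n}K\rho+\frac{n-|\rho|}{n}U\rho.$$

**Lemma 3.** *$T^t\alpha\to\pi$ as $t\to\infty$.*

*Proof.* The chain $T$ almost surely reaches size $n$, where it equals $K$. Suppose two admissible diagrams $\rho,\rho'$ of size $n$ differ by moving one cell. Then
$$F(\rho)^2\Pr(\rho\to\rho')=\frac{F(\rho)F(\rho')}{nN(\rho\cap\rho')}.$$
This is symmetric, so $K$ is reversible for $\pi$.

For any distinct admissible $\rho,\rho'$ of size $n$, one move can remove a maximal cell of $\rho\setminus\rho'$ and add a minimal cell of $\rho'\setminus\rho$. Hence $K$ is irreducible. It is aperiodic because it can restore the removed cell. ∎

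### 2.2 Moves on pairs

A *pair of level $m$* consists of admissible diagrams $(\mu,\nu)$ with $|\mu|=m$ and $\nu=\mu+c$. When $m\le n-2$, summing Lemma 2 over $b\notin\Lambda$ gives $1-N(\mu)\le1-N(\nu)$. Thus $N(\nu)\le N(\mu)$, and the following moves are well defined.

**Move $\hat U$**, for $m\le n-2$. Apply $U$ to $\nu$, obtaining $\nu+b$. With probability $\gamma(b,c)N(\nu)/N(\mu)$, go to $(\mu+b,\nu+b)$. Otherwise go to $(\nu,\nu+b)$.

**Move $\hat K$**, for $m\ge1$. Choose $b$ with probability $d_b(\mu)/m$, and toss a coin with heads probability $\gamma(b,c)$. Then act as follows.

| | Heads | Tails |
|---|---|---|
| $b\notin\alpha$ | apply $\hat U$ to $(\mu-b,\nu-b)$ | apply $\hat U$ to $(\mu-b,\mu)$ |
| $b\in\alpha$ | stay at $(\mu,\nu)$ | go to $(\mu,\nu')$, where $\nu'\sim U\mu$ |

The move $\hat U$ raises the level by one, and $\hat K$ preserves it. Define linear maps by
$$\partial(\mu,\nu)=\nu-\mu\quad\text{(a formal difference)},\qquad 
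\hat T=\frac mn\hat K+\frac{n-m-1}{n}\hat U\quad\text{at level }m.$$

**Lemma 4.** *$T\partial=\partial\hat T$.*

*Proof.* The second marginal of $\hat U(\mu,\nu)$ is $U\nu$. By Lemma 2, the first marginal gives mass $u_b(\mu)/N(\mu)$ to $\mu+b$ for each $b\in\Lambda$ other than $c$. The remaining mass goes to $\mu+c$. So the first marginal is $U\mu$.

It follows that the first marginal of $\hat K(\mu,\nu)$ is $K\mu$. For the second, put $R_b=\nu$ if $b\in\alpha$, and $R_b=U(\nu-b)$ otherwise. Then
$$(m+1)K\nu=\sum_b d_b(\nu)R_b,\qquad R_c=U\mu.$$
By Lemma 2, $m$ times the second marginal equals
$$\sum_{b\ne c}d_b(\nu)R_b+\Big(m-\sum_{b\ne c}d_b(\nu)\Big)U\mu=(m+1)K\nu-U\mu,$$
since the bracket equals $d_c(\nu)-1$. For $m=0$ this identity reads $0=0$. Therefore
$$
\begin{aligned}
n\,\partial\hat T(\mu,\nu)&=(m+1)K\nu-U\mu-mK\mu+(n-m-1)(U\nu-U\mu)\\
&=nT\nu-nT\mu.\qquad∎
\end{aligned}
$$

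### 2.3 The sampler

**Algorithm A.**

1. Start from $(\alpha,\nu)$, where $\nu\sim U\alpha$.
2. At level $m$, with probability $m/n$, apply $\hat K$ and repeat this step.
3. Otherwise, if $m<n-1$, apply $\hat U$ and return to step 2. If $m=n-1$, output the larger diagram of the pair.

**Theorem 5.** *The output of Algorithm A has law exactly $\pi$. The expected number of moves is at most $n(1+\ln n)$.*

*Proof.* Let $\eta$ be the law of the initial pair. The move $K$ cannot change $\alpha$, so
$$T\alpha-\alpha=\frac{n-m_0}{n}\,\partial\eta.$$
Lemmas 3 and 4 give
$$\pi=\alpha+\sum_{t\ge0}T^t(T\alpha-\alpha)=\alpha+\frac{n-m_0}{n}\,\partial\sum_{t\ge0}\hat T^t\eta. \tag{1}$$
The last series converges because $\hat T$ multiplies total mass by $1-1/n$.

Keep only the diagrams of size $n$ in (1). The left side is unchanged. On the right, such diagrams arise only as the larger members of pairs of level $n-1$, and so have positive sign.

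Now expand the powers of $\hat T$. A term ending at level $n-1$ is specified by the numbers $j_m\ge0$ of $\hat K$-moves made at the levels $m=m_0,\dots,n-1$. Its coefficient is
$$\frac{n-m_0}{n}\prod_{m=m_0}^{n-2}\frac{n-m-1}{n}\prod_{m=m_0}^{n-1}\Big(\frac mn\Big)^{j_m}
=\prod_{m=m_0}^{n-1}\Big(1-\frac mn\Big)\Big(\frac mn\Big)^{j_m}.$$
This is exactly the probability that Algorithm A makes that sequence of moves. Hence the output has law $\pi$.

The expected number of moves is $\sum_{m=m_0}^{n-1}n/(n-m)\le n(1+\ln n)$. ∎

By the hook formula, all the probabilities above are rationals computable in polynomial time. So Theorem 5 also gives a polynomial-time exact sampler when the longest increasing and longest decreasing subsequence lengths are *both* prescribed: take $\alpha$ to be a hook and $\Lambda$ its bounding rectangle.

## 3. Each move takes $O(\log n)$ time

From now on, $\Lambda$ is the rectangle with $k$ rows and $n$ columns. Take $\alpha=(1^k)$ to obtain exactly $k$ rows, or $\alpha=\varnothing$ to obtain at most $k$ rows. If $|\alpha|=n$, there is only one shape and nothing to sample.

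### 3.1 Hook walks

We use two theorems of Greene, Nijenhuis and Wilf.

- **Inner walk [GNW1].** Start at a uniform cell of $\rho$. Repeatedly jump to a uniform cell among those of $\rho$ strictly to the right in the same row or strictly below in the same column. The walk stops at $b$ with probability $d_b(\rho)/|\rho|$.
- **Outer walk [GNW2].** Start at a cell $(p,q)$ outside $\rho$. Repeatedly jump to a uniform cell among those outside $\rho$ strictly to the left in the same row or strictly above in the same column. If $p$ exceeds the number of rows of $\rho$ and $q>\rho_1$, the walk stops at $b$ with probability $u_b(\rho)$.

Store the row lengths, the column lengths, and a binary tree of partial sums of the row lengths. A jump then takes expected time $O(1)$. Adding a cell, removing a cell, or choosing a uniform cell takes time $O(\log n)$.

Each walk makes $O(\log n)$ jumps in expectation from any start in $[n+1]^2$. To see this, let $a$ and $l$ count the available targets in the current row and column. A horizontal jump makes the new value of $a$ uniform on $\{0,\dots,a-1\}$ and does not increase $l$. Vertical jumps are symmetric. So each jump at least halves $(a+1)(l+1)$ in expectation, and the probability of making $t$ or more jumps is at most $(n+1)^22^{-t}$.

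It remains to implement $U$ and a coin of bias $N(\nu)/N(\mu)$. Plain rejection is too slow, because $N$ can be of order $1/n$.

### 3.2 The move $U$

Put $x_i=\rho_i+k-i$ for $1\le i\le k$. Write $u_i$ for $u_b(\rho)$ with $b=(i,\rho_i+1)$. The Frobenius formula
$$F(\rho)=\frac{\prod_{i<j}(x_i-x_j)}{\prod_i x_i!},$$
together with its version for $k+1$ rows, gives
$$u_i=\frac1{x_i+1}\prod_{j\le k,\ j\ne i}\Big(1+\frac1{x_i-x_j}\Big),\qquad 1-N(\rho)=u_{k+1}=\prod_{j\le k}\frac{x_j}{x_j+1}. \tag{2}$$

Let $w_a$ be the power of two in $\big[\frac1{x_a+1},\frac2{x_a+1}\big)$. Put
$$W=\sum_{a\le k}w_a,\qquad \bar W=\min(W,1).$$
After a common scaling, the $w_a$ are $O(\log n)$-bit integers. We keep them in a second partial-sum tree. By (2),
$$N(\rho)\ge1-e^{-W/2}\ge \bar W/3. \tag{3}$$

**Lemma 6.** *There is a procedure, called an attempt, that takes time $O(\log n)$, returns each row $i\le k$ with probability $u_i/\bar W$, and otherwise fails.*

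*Proof.* If $W\ge1$, run the outer walk from $(k+1,n+1)$. Return its final row unless that row is $k+1$.

If $W<1$, choose $a\le k$ with probability $w_a/W$ and run the outer walk from $(a,n+1)$. It ends in some row $i\le a$. Return $i$ with probability $1/((x_i+1)w_a)$, which is at most $1$ because $x_i\ge x_a$.

This walk is a translate of an outer walk for the diagram $(\rho_1-\rho_a,\dots,\rho_{a-1}-\rho_a)$, and the theorem of [GNW2] applies to that walk. By (2) for $a$ rows, it ends in row $i$ with probability $t_{a,i}$, where
$$t_{i,i}=\prod_{j<i}\Big(1+\frac1{x_i-x_j}\Big),\qquad
t_{a,i}=\frac1{x_i-x_a}\prod_{j<a,\ j\ne i}\Big(1+\frac1{x_i-x_j}\Big)\quad(a>i).$$
The sum over $a$ telescopes, giving $\sum_{a=i}^k t_{a,i}=(x_i+1)u_i$. Row $i$ is therefore returned with probability
$$\sum_{a=i}^k\frac{w_a}{W}\cdot\frac{t_{a,i}}{(x_i+1)w_a}=\frac{u_i}{W}.\qquad∎$$

By (3), an attempt succeeds with probability at least $1/3$. Repeating until success implements $U$ in time $O(\log n)$.

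### 3.3 The coin

Let $\nu=\mu+c$, with $c$ in row $j$. In this subsection $x_j$ and $\bar W$ refer to $\nu$, so $x_j\ge1$. Put $\varepsilon=x_j^{-2}$. The second formula in (2) gives $1-N(\mu)=(1-\varepsilon)(1-N(\nu))$, that is,
$$N(\mu)=N(\nu)+\varepsilon(1-N(\nu)).$$
Also $\varepsilon\le\min\{1,2/(x_j+1)\}\le2\bar W$.

We use the two-coin method [GLR]. Repeat the following until it returns.

- With probability $\bar W/(\bar W+\varepsilon)$, make an attempt at $\nu$, and return heads if it succeeds.
- Otherwise run the outer walk for $\nu$ from $(k+1,n+1)$, and return tails if it ends in row $k+1$.

In one iteration, heads and tails have probabilities
$$\frac{N(\nu)}{\bar W+\varepsilon}\qquad\text{and}\qquad\frac{\varepsilon(1-N(\nu))}{\bar W+\varepsilon}.$$
So the result is heads with probability $N(\nu)/N(\mu)$. By (3), each iteration returns with probability at least $1/9$.

We store a pair as one diagram and a marked cell. Every move of Algorithm A now takes expected time $O(\log n)$ from every state. The whole algorithm takes time $O(n\log^2n)$.

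## 4. Proof of Theorem 1(a) and (b)

Sample $\rho$ by Algorithm A. To obtain a uniform standard tableau of shape $\rho$, run the inner walk, place the largest unused label in its final cell, remove that cell, and repeat. The probabilities telescope to $1/f^\rho$, and the time is $O(n\log n)$.

Doing this twice gives a uniform pair $(P,Q)$ of standard tableaux of a common shape with exactly (or at most) $k$ rows. By Schensted's theorem, the transposed pair is the RS pair of a uniform element of $\Omega_{n,k}$ (or $\Omega_{n,\le k}$). This proves (a).

For (b), apply inverse RS to $(P,Q)$ itself. The longest decreasing subsequence of the result has length equal to the number of rows. Reversing the result therefore gives the required permutation.

We perform the reverse insertions by doubling search, which Tiskin [T] used for the RS correspondence. A reverse bumping path starting in row $i\le k$ visits columns $c_i\le c_{i-1}\le\dots\le c_1$. Put $\delta_j=c_j-c_{j+1}$ for $j<i$, and $\delta_j=0$ for $i\le j\le k$. Doubling search from column $c_{j+1}$ finds $c_j$ in time $O(1+\log(1+\delta_j))$.

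We have $\sum_j j\delta_j\le\sum_jc_j\le n$. The AM–GM inequality gives
$$k!\prod_{j=1}^k(1+\delta_j)=\prod_{j=1}^k j(1+\delta_j)\le(k+n/k)^k.$$
Since $k!\ge(k/e)^k$,
$$\sum_j\ln(1+\delta_j)\le k\ln\big(e(1+n/k^2)\big).$$
Each of the $n$ reverse insertions thus costs $O(k\log(2+n/k^2))$. This proves (b). ∎

## 5. Proof of Theorem 1(c)

This section uses fresh notation. The case $k>n/2$ is covered by [CC, Theorem 2.3], quoted in Section 1, and bounded $n$ is covered by (b). So assume that $n$ is large and
$$6\sqrt n\le k\le n/2.$$

Put $m=n-k\ge k$. Let $r_0$ be the largest integer $r\le k/4$ with $r(k-r)\le m$, and put $z=k-r_0$. From $n\le k^2/36$ we get
$$1\le r_0\le k/27,\qquad 2m/z\le k/16,\qquad m/z^2\le1/2. \tag{4}$$

We will encode a permutation in $\Omega_{n,k}$ by the first rows of its two tableaux and a set of $m$ points representing the other rows. Independent choices of these three objects are rarely compatible. We generate compatible triples directly, using two passes of one-row insertion.

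### 5.1 Two injections

A *configuration* is a tuple of finite sets. Each is a set of points in $(0,1)^2$, a set of abscissae in $(0,1)$, or a set of ordinates in $(0,1)$. All abscissae in a configuration are distinct, and so are all ordinates.

A configuration is described by its two sorted coordinate lists and a finite pattern recording how the coordinates are used. *Volume* means Lebesgue measure on the lists times counting measure on the patterns. With respect to volume, a set of $j$ independent uniform points has density $j!$, and a rate-$z$ Poisson process $S$ on $(0,1)$ has density $e^{-z}z^{|S|}$. A map that keeps the lists and acts injectively on patterns preserves volume. Real coordinates are used only in the analysis.

For $I\subset(0,1)$, write $I(x)=|I\cap(0,x]|$. For a point set $Y$, let $L_Y(x,y)$ be the size of a longest increasing chain of $Y$ in $(0,x]\times(0,y]$, and put $L(Y)=L_Y(1,1)$.

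A set of abscissae $I$ *dominates* $Y$ if $I(x)\ge L_Y(x,1)$ for all $x$. A set of ordinates $V$ *dominates* $Y$ if $V(y)\ge L_Y(1,y)$ for all $y$.

**One-row insertion.** Let $X$ be a point set and $S$ a set of abscissae. Read the ordinates of $X\cup(S\times\{0\})$ from left to right and insert them into a single, initially empty row. Each letter replaces the leftmost strictly larger entry, or is appended if there is none. Define $\Phi(X,S)=(Y,I,R)$, where:

- $Y$ contains $(x,y)$ when the letter at abscissa $x$ bumps $y$;
- $I$ is the set of abscissae at which nothing is bumped;
- $R$ is the set of nonzero entries of the final row.

Let $\Phi^\top$ be the same map with the axes exchanged.

**Lemma 7.**

1. *$\Phi$ is injective and preserves volume. We have $|X|=|Y|+|R|$ and $|I|=|S|+|R|$. The set $I$ dominates $Y$, and $|I|$ is the length of a longest weakly increasing subsequence of the inserted word.*
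2. *$L_X(1,y)=\max_{0\le s\le y}\{L_Y(1,s)+R(y)-R(s)\}$.*
3. *If $I$ dominates $Y$ and $L(Y)+|R|\le|I|$, then $(Y,I,R)$ is in the image of $\Phi$.*
4. *The map $X\mapsto\Phi(X,\varnothing)$ is a bijection from the $n$-point sets with $L(X)=k$ onto the triples $(Z,I,V)$ in which $|Z|=m$, $|I|=|V|=k$, and both $I$ and $V$ dominate $Z$.*

*Proof.* We use standard properties of RS for words [Fu, Chapters 1–4], with recording tableaux labelled by abscissae. Zeros are never bumped. So the insertion tableau of the word is the row $0^{|S|}R$ placed above $P(Y)$, and its recording tableau is the row $I$ placed above $Q(Y)$.

The first rows of $Q(Y)$ and $P(Y)$ have counting functions $L_Y(\cdot,1)$ and $L_Y(1,\cdot)$. Domination therefore says exactly that placing the set above the corresponding tableau gives a tableau. Parts 1 and 4 now follow from bijectivity of RS and Schensted's theorem.

In part 3, the row $0^{|I|-|R|}R$ can be placed above $P(Y)$, because its first $L(Y)$ entries are zeros. Inverse RS gives the preimage.

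For part 2, the inserted word is Knuth equivalent to the word of $Y$ followed by $0^{|S|}R$. Restricting to the letters in $(0,y]$ preserves Knuth equivalence, and equivalent words have the same LIS length. ∎

**Pitman's transform.** Let $I,B$ be disjoint sets of abscissae. The function
$$M(x)=\max_{0\le s\le x}\big(I(s)-B(s)\big)$$
is the counting function of a subset $M\subseteq I$. Define $\Pi(I,B)=(J,C,g)$ by
$$J=B\cup M,\qquad C=I\setminus M,\qquad g=|J|-|I|=|B|-|C|.$$

**Lemma 8.** *We have $J(x)\ge I(x)$ for all $x$, so $g\ge0$. The map $\Pi$ is injective and preserves volume. On sorted input, a preimage can be found or shown not to exist in linear time.*

*Proof.* The first claim is the inequality $M\ge I-B$ between counting functions. This also gives $J-C=2M-(I-B)\ge M$, with equality just before each jump of $M$. Since $M$ is nondecreasing,
$$M(x)=\min\Big\{M(1),\ \min_{t\ge x}\big(J(t)-C(t)\big)\Big\},\qquad M(1)=|J|-|C|-g.$$
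These formulas recover $M$, and hence $I$ and $B$, in one scan. A second scan checks the candidate. ∎

### 5.2 The main trial

Put $\theta=15/16$. A *state* is a configuration $(Z_0,Z_1,Z_2,I,V)$ in which $Z=Z_0\cup Z_1\cup Z_2$ has $m$ points, $I$ is a set of abscissae and $V$ is a set of ordinates. It is *valid* if $I$ and $V$ dominate $Z$. It is *good* if
$$L(Z)<k/2,\qquad |Z_1|+|Z_2|\le k/4,\qquad I(\theta)\ge3k/4,\qquad V(\theta)\ge3k/4.$$

Define a law $\mathbb Q$ on states as follows. The set $Z$ consists of $m$ independent uniform points, each assigned independently to $Z_0,Z_1,Z_2$ with odds $z:1:1$. Independently, $I$ and $V$ each consist of $k$ independent uniform points. Let $\mathbb Q'$ be the same law, but with $I$ and $V$ independent rate-$z$ Poisson processes.

It suffices to sample from $\mathbb Q(\cdot\mid\text{valid})$. Indeed, by Lemma 7(4) and preservation of volume, the permutation defined by $\Phi^{-1}(Z,I,V)$ is then uniform on $\Omega_{n,k}$.

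Let $\varphi$ be the Poisson mass function of mean $z/16$, and let $\varphi_*$ be its maximum. Put
$$\psi=\sum_{j\le k}\varphi(j),\qquad \chi=\Pr(\operatorname{Poisson}(z)\le2n).$$
Both are at least $1/2$ by Markov's inequality. Define a probability distribution on $\{0,\dots,m\}$ by
$$p_g=p_0\,\frac{m!}{(m-g)!}\,z^{-2g}.$$
By (4), $p_0\ge1/2$.

**Main trial.**

1. Draw $g$ from $p$, and let $X$ be a set of $m-g$ independent uniform points. Draw abscissae $S$ and ordinates $S'$ as independent rate-$z$ Poisson processes, each conditioned to have at most $2n$ points.
2. Compute $(Y,J,A)=\Phi(X,S)$, and then $(Z_0,V,C)=\Phi^\top(Y,S')$.
3. Find $(I,B)$ with $\Pi(I,B)=(J,C,g)$. Fail if there is none.
4. Give each ordinate in $A$ a fresh uniform abscissa, forming $Z_1$. Give each abscissa in $B$ a fresh uniform ordinate, forming $Z_2$.
5. Fail unless the state is good and valid, and each of $I,V$ has at most $k$ points on each side of $\theta$.
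6. Continue with probability $\varphi(k-I(\theta))\,\varphi(k-V(\theta))/\varphi_*^2$, and otherwise fail. Replace the parts of $I$ and $V$ in $(\theta,1)$ by $k-I(\theta)$ and $k-V(\theta)$ fresh uniform points of that interval. Output the state.

Step 4 does produce a state, since $|Z|=|Z_0|+|A|+|C|+g=m$.

**Lemma 9.** *The output of the main trial has the subprobability law $\kappa\,\mathbb Q(\,\cdot\cap\mathrm{valid}\cap\mathrm{good})$, where*
$$\kappa=p_0\Big(1+\frac2z\Big)^m\Big(\frac{e^{-z}z^k}{\chi\,k!}\cdot\frac{\psi}{\varphi_*}\Big)^2.$$

*Proof.* We first show that every state meeting the conditions of step 5 arises from exactly one outcome of steps 1–4. Given such a state, read $A$ and $B$ from $Z_1$ and $Z_2$, and put $(J,C,g)=\Pi(I,B)$. Since $|C|\le|B|$ and $|J|\ge|I|$, goodness gives
$$L(Z_0)+|C|+|A|\le3k/4\le\min(|J|,|V|). \tag{5}$$
The set $V$ dominates $Z_0$. So the transpose of Lemma 7(3) gives $(Y,S')$ with $\Phi^\top(Y,S')=(Z_0,V,C)$.

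Now apply the transpose of Lemma 7(2). Since $I$ dominates $Z_0$ and $C\subseteq I$,
$$L_Y(x,1)=\max_{s\le x}\{L_{Z_0}(s,1)+C(x)-C(s)\}\le I(x)\le J(x).$$
Thus $J$ dominates $Y$. The same formula gives $L(Y)\le L(Z_0)+|C|$. By (5) and Lemma 7(3), there is $(X,S)$ with $\Phi(X,S)=(Y,J,A)$.

The sizes satisfy $|X|=m-g$, $|S|\le|J|\le2k+m\le2n$ and $|S'|\le|V|\le2n$. So this outcome is allowed in step 1. It is unique by injectivity.

Next we compute the density. The size identities give
$$|S|=|I|+g-|Z_1|,\qquad |S'|=|V|+g-|Z_2|.$$
Steps 2 and 3 preserve volume, and the fresh coordinates in step 4 have density $1$. The density of the state is therefore
$$p_g\,(m-g)!\,\chi^{-2}e^{-2z}z^{|S|+|S'|}
=p_0\,\chi^{-2}\,m!\,e^{-2z}z^{|I|+|V|-|Z_1|-|Z_2|}.$$
This is $p_0\chi^{-2}(1+2/z)^m$ times its density under $\mathbb Q'$.

Finally consider step 6. In a good state, $I(\theta)$ and $V(\theta)$ exceed $L(Z)$. Hence the event "good and valid" does not depend on the parts of $I,V$ beyond $\theta$. Under $\mathbb Q'$ these parts are Poisson processes independent of everything else, and both have at most $k$ points with probability $\psi^2$. Step 6 replaces their law by $\varphi_*^{-2}$ times the Poisson law restricted to $|I|=|V|=k$. The lemma follows from
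$$\mathbb Q'(\,\cdot\cap\{|I|=|V|=k\})=(e^{-z}z^k/k!)^2\,\mathbb Q.\qquad∎$$

### 5.3 Estimates

Put $\Gamma=e^{m/z}z^{r_0}z!/k!$. Stirling's formula gives $\varphi_*=\Theta(z^{-1/2})=\Theta(e^{-z}z^z/z!)$. By (4), $(1+2/z)^m=\Theta(e^{2m/z})$. Also $k!/z!\ge z^{r_0}$. Consequently
$$\kappa=\Theta(\Gamma^2),\qquad \Gamma^2\le e^{2m/z}\le e^{k/16}. \tag{6}$$

Put $\ell=\lceil k/2\rceil$. The expected number of increasing subsequences of length $\ell$ in a uniform permutation of length at most $n$ is at most
$$\binom n\ell\frac1{\ell!}\le\Big(\frac{e^2n}{\ell^2}\Big)^\ell\le\Big(\frac{e^2}9\Big)^{k/2}\le e^{-k/11}. \tag{7}$$

**Lemma 10.** *$\kappa\,\mathbb Q(\mathrm{valid})$ is at least a positive absolute constant.*

*Proof.* Let $a=\mathbb Q(I\text{ dominates }Z)$. Given the RS shape of $Z$, the tableaux $P(Z)$ and $Q(Z)$ are independent and identically distributed. So the two domination events are conditionally independent and equally likely. Jensen's inequality gives $\mathbb Q(\text{valid})\ge a^2$. By (6), it suffices to prove $a=\Omega(1/\Gamma)$.

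Take a uniform permutation $\tau$ of $[n]$. Replace its values $1,\dots,s$ by zeros, and let $h_s$ be the length of a longest weakly increasing subsequence of the result. Then
$$|h_{s+1}-h_s|\le1,\qquad s\le h_s\le s+\operatorname{LIS}(\tau).$$
By (7), $\operatorname{LIS}(\tau)\le k/2$ with probability at least $1/2$. On that event, $h_{k-r}=k$ for some integer $0\le r\le k/2$.

For fixed $r$, the word defining $h_{k-r}$ has the order type of the word of a uniform pair $(X,S)$ with $|X|=m+r$ and $|S|=k-r$. This pair has density $(m+r)!\,(k-r)!$. By Lemma 7(1), $\Phi$ maps the event $h_{k-r}=k$ into the set of triples $(Y,I,R)$ of sizes $m,k,r$ in which $I$ dominates $Y$. That set has volume $a/(m!\,k!\,r!)$. A union bound gives
$$\frac12\le a\sum_{0\le r\le k/2}t_r,\qquad t_r=\frac{(m+r)!\,(k-r)!}{m!\,k!\,r!}. \tag{8}$$

To bound the sum, consider the ratio
$$q(r)=\frac{t_r}{t_{r-1}}=\frac{m+r}{r(k-r+1)}.$$
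The definition of $r_0$ gives $q(r_0)\ge1>q(r_0+1)$. For real $1\le r\le k/4$, using $m\ge k$,
$$\frac{rq'(r)}{q(r)}=\frac r{m+r}-1+\frac r{k-r+1}\le\frac15-1+\frac13<-\frac13.$$
Hence $q(r)\ge(r_0/r)^{1/3}$ for $1\le r\le r_0$, and $q(r)\le((r_0+1)/r)^{1/3}$ for $r_0+1\le r\le k/4$. Multiplying these ratios gives
$$t_{r_0\pm j}\le t_{r_0}\exp\Big(-\frac{j(j-1)}{6(r_0+j)}\Big)$$
whenever $j\ge0$ and the index lies in $[0,k/4]$. For $k/4<r\le k/2$ we have $q(r)\le16n/(3k^2)<1/2$. The sum in (8) is therefore $O(\sqrt{r_0}\,t_{r_0})$.

Put $y=(m+r_0)/z\le m/z+1$. By Stirling's formula, $y^{r_0}/r_0!\le e^y/\sqrt{r_0}$. So
$$t_{r_0}\le\frac{y^{r_0}}{r_0!}\cdot\frac{z^{r_0}z!}{k!}\le\frac{e\,\Gamma}{\sqrt{r_0}}.$$
Now (8) gives $a=\Omega(1/\Gamma)$. ∎

### 5.4 States that are not good

To make the output exact, we supply the missing states by the Karp–Luby method for sampling from a union [KL]. A state fails to be good exactly when one of the following events holds.

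- The event $E_*$ that one of $|Z_1|+|Z_2|$, $k-I(\theta)$, $k-V(\theta)$ exceeds $k/4$.
- For an $\ell$-subset $H\subseteq[m]$, the event $E_H$ that the points of $Z$ with abscissa ranks in $H$ form an increasing chain.

Order these events with $E_*$ first and the others lexicographically. Put
$$\sigma=\mathbb Q(E_*)+\sum_H\mathbb Q(E_H)=\mathbb Q(E_*)+\binom m\ell\frac1{\ell!}.$$

Under $\mathbb Q$, the three variables defining $E_*$ are independent binomials with means at most $k/16$. By the Chernoff bound, each exceeds $k/4$ with probability at most $(e/4)^{k/4}\le e^{-k/11}$. With (7), this gives $\sigma\le4e^{-k/11}$. Since $1/11-1/16>(\ln2)/32$, (6) shows that for large $n$,
$$\kappa\sigma\le2^{-\lfloor k/32\rfloor}. \tag{9}$$

**Exceptional trial.**

1. Continue with probability $\kappa\sigma$, and otherwise fail.
2. Choose one of the listed events with probability proportional to its $\mathbb Q$-measure. Sample a state from $\mathbb Q$ conditioned on that event.
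3. Output the state if it is valid and the chosen event is the first one that it satisfies. Otherwise fail.

Each state that is not good has exactly one first event. The output therefore has the subprobability law $\kappa\,\mathbb Q(\,\cdot\cap\text{valid}\cap\text{not good})$.

**Algorithm B.** In each round, run the main trial or the exceptional trial according to a fair coin. At the first output, return the permutation defined by $\Phi^{-1}(Z,I,V)$.

By Lemma 9, one round has output law $\frac\kappa2\mathbb Q(\,\cdot\cap\text{valid})$. So Algorithm B is exact. By Lemma 10, it uses $O(1)$ rounds in expectation.

### 5.5 Running time

**Main trial.** Only the relative order of the coordinates and $\theta$ is ever used. The trial needs $O(n)$ independent coordinates, each uniform on $(0,1)$ or on $(\theta,1)$. Generate their order in advance: decide by coins which of the former exceed $\theta$, and then shuffle the coordinates on each side of $\theta$ uniformly. This is exact and takes time $O(n)$.

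The other random choices also take expected time $O(n)$.

- To draw $g$, propose from the geometric law of ratio $m/z^2$ and accept with probability $\prod_{0\le i<g}(1-i/m)$.
- A Poisson variable of mean $z$ is a sum of $z$ Poisson variables of mean $1$. To draw one of these, propose $j\ge0$ with probability $2^{-j-1}$ and accept with probability $2^{j-1}/j!$.
- Each ratio $\varphi(j)/\varphi_*$ in step 6 is a product of $O(k)$ fractions in $[0,1]$ with word-size numerators and denominators. Toss one coin for each.

The maps $\Phi$, $\Phi^\top$ and $\Phi^{-1}$ each use $O(n)$ successor or predecessor operations on ranks. So does the patience sorting that tests goodness and validity. With van Emde Boas trees, these cost $O(n\log\log n)$ in total. Inverting $\Pi$ costs $O(n)$.

**Exceptional trial.** First draw $\lfloor k/32\rfloor$ fair bits, and fail unless all are zero. Only then compute $\kappa\sigma$, and continue with probability $2^{\lfloor k/32\rfloor}\kappa\sigma$. This is at most $1$ by (9).

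Everything after the initial bits takes expected polynomial time:

- The number $\kappa\sigma$ is an explicit rational of polynomial bit length, because the exponentials cancel in $e^{-z}/\chi$ and in $\psi/\varphi_*$.
- Conditioning on $E_*$ is done by enumerating the values of the three binomials.
- Conditioning on $E_H$ is done by sorting the ordinates of the points indexed by $H$.
- The lexicographically first chain of size $\ell$ is found greedily from the longest-chain lengths starting at each point.

The expected cost of the exceptional trial is thus $O(k)+2^{-\lfloor k/32\rfloor}n^{O(1)}=O(n)$, since $k\ge6\sqrt n$.

By Wald's identity, Algorithm B takes expected time $O(n\log\log n)$. This proves (c) and completes the proof of Theorem 1. ∎
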